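\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\title{Orienting One-Ended Graphs Along Trails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nash-Williams, infinite graph, orientation, edge-connectivity, trail}

\begin{document}

\begin{abstract}
In 2023 Assem proved, as a step towards the orientation conjecture of Nash-Williams, that every $4k$-edge-connected locally-finite $1$-ended graph has a $k$-arc-connected orientation. Her proof and those of its later generalizations depend on the structure of lifting graphs or on well-balanced orientations. We give a short proof that needs only compactness, Menger's theorem, and tree packing in finite graphs. It partitions the edges into trails whose directions can be chosen freely as far as finite cuts are concerned, and then chooses these directions a few at a time.
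\end{abstract}

\maketitle

\section{Introduction}

A directed graph is \emph{$k$-arc-connected} when each vertex can be reached from each other vertex along $k$ arc-disjoint directed paths. By a 1960 theorem of Nash-Williams \cite{NW60}, a finite graph can be oriented in this way exactly when it is $2k$-edge-connected. The corresponding statement for infinite graphs became known as his orientation conjecture. Thomassen \cite{Th16} proved it in 2016 with $8k$ in place of $2k$, and in 2023 Assem halved this bound for graphs that are locally-finite and have one end.

\begin{theorem}[Assem {\cite[Theorem~6.1]{As23}}]\label{main}
For every positive integer $k$, every $4k$-edge-connected locally-finite $1$-ended graph has a $k$-arc-connected orientation.
\end{theorem}

Both authors orient a growing sequence of immersions of finite graphs. To find the immersions they route paths along systems of rays, guided by structure theorems for the \emph{lifting graph}. The same method later gave the bound $4k$ for all graphs and $2k$ for locally-finite graphs with countably many ends (Assem, Koloschin, and Pitz \cite{AKP}), and then $2k+1$ for all graphs (Assem and Richter \cite{AR}).

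In 2026 Assem, Mahmoud, and Miraftab \cite{AMM} settled the conjecture by a different method. They decompose a countable graph into a tree of $2$-edge-connected pieces with finite cores, replace the deep pieces by gadgets, and apply compactness. Their finite problems are solved by the theorem of Kir\'aly and Szigeti \cite{KS} on simultaneous well-balanced orientations, which in turn rests on the odd-vertex pairing theorem of \cite{NW60}.

Our aim is to show that Theorem \ref{main} needs none of these constructions or theorems. The new ingredient is Lemma \ref{directing}: if the edges of a countable graph are partitioned into trails so that \emph{every} way of directing the trails is good on the finite cuts, then \emph{some} way of directing them is good on all cuts. Its proof is a reachability argument. Under the hypotheses of Theorem \ref{main}, such a partition comes from a subgraph with even degrees, found by packing trees in finite graphs. The proof is complete at the end of Section \ref{result}. An appendix, not needed for it, shows that the same lemma also recovers the optimal bound $2k$ for this class of graphs.

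Several of the ideas have earlier sources. Giving up half the edge-connectivity to pass to an Eulerian subgraph of a finite contraction is a step in the proof of \cite[Theorem~4]{Th16}, and the parity argument we use for it goes back to Jaeger \cite{Ja}. Thomassen also observed in \cite{Th16} that the difficulty lies in the infinite cuts, and that it disappears when the graph decomposes into finite cycles. Lemma \ref{directing} can be viewed as an extension of that observation to trails that may be open or infinite. For finite graphs and $k=1$, orientations along prescribed trails were studied by Aamand, Hjuler, Holm, and Rotenberg \cite{AHHR}. Meeting countably many requirements by finite extensions is the usual Baire category argument.

\section{Cuts and trails}

This section fixes the terminology and states the two classical theorems we use. Graphs may have parallel edges but no loops, and $k$ is always a positive integer. A graph is \emph{locally-finite} if each vertex is incident with finitely many edges. A connected locally-finite graph is countable, and deleting a finite set of vertices from it leaves finitely many components. It is \emph{$1$-ended} if exactly one of these components is infinite, whichever finite set is deleted.

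\begin{notation}
Let $G=(V,E)$ be a graph and $X$ a non-empty proper subset of $V$. The \emph{cut} $\delta(X)$ consists of the edges between its \emph{sides} $X$ and $V\setminus X$. If $G$ is infinite and $S\subseteq V$ is finite, then $G_S$ is obtained by identifying all the vertices outside $S$ and deleting the loops.
\end{notation}

If $G$ is locally-finite, then $G_S$ is finite. The cuts of $G_S$ are exactly the cuts $\delta(X)$ of $G$ with $\emptyset\neq X\subseteq S$, so $G_S$ is at least as edge-connected as $G$.

\begin{theorem}[Nash-Williams \cite{NW61}, Tutte \cite{Tu}]\label{trees}
A finite $2m$-edge-connected graph has $m$ edge-disjoint spanning trees.
\end{theorem}

\begin{theorem}[Menger]\label{menger}
Let $x$ and $y$ be distinct vertices of a directed graph. If every set of fewer than $k$ arcs is avoided by some directed path from $x$ to $y$, then there are $k$ arc-disjoint directed paths from $x$ to $y$.
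\end{theorem}

Since $k$ is finite, the usual proof of Theorem \ref{menger} by $k$ augmenting paths applies unchanged to infinite directed graphs.

\begin{definition}
A \emph{trail} is a finite, one-way infinite, or two-way infinite walk with no repeated edge. It may repeat vertices and may be closed. To \emph{direct} a trail is to orient all its edges forwards or all its edges backwards. Given a partition of the edges of a graph into trails, an orientation is \emph{consistent} if it is obtained by directing each of these trails.
\end{definition}

A \emph{pairing} at a vertex $v$ is a set of disjoint pairs of edges incident with $v$; some edges may stay unpaired. A choice of a pairing at every vertex determines a partition into trails. Indeed, split each vertex into one vertex of degree $2$ for each pair and one of degree $1$ for each unpaired edge. The resulting components are cycles and finite or infinite paths, and they correspond to trails of the original graph. In a consistent orientation for this partition, each pair at $v$ has one edge entering $v$ and one leaving $v$.

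\section{Directing trails in an infinite graph}

The following lemma is the only place where infinite cuts have to be considered.

\begin{lemma}\label{directing}
Let $G$ be a graph with countably many vertices and edges, and let $\mathcal T$ be a partition of its edges into trails. Suppose that every consistent orientation has at least $k$ arcs in each direction across every finite cut. Then some consistent orientation is $k$-arc-connected.
\end{lemma}

\begin{proof}
Enumerate the triples $(x,y,F)$ in which $x$ and $y$ are distinct vertices and $F$ is a set of fewer than $k$ edges. We treat them in turn. For each one, we permanently direct finitely many more trails so as to create a directed path from $x$ to $y$ avoiding $F$. At the end we direct any remaining trails arbitrarily, and the orientation is $k$-arc-connected by Theorem \ref{menger}.

Consider the step for $(x,y,F)$. First direct arbitrarily the trails that contain an edge of $F$ and have no direction yet. Let $\mathcal A\subseteq\mathcal T$ be the finite set of trails directed so far, and call a consistent orientation that agrees with their directions a \emph{completion}. Let $X$ be the set of vertices $v$ such that some completion has a directed path from $x$ to $v$ avoiding $F$. Then $x\in X$. If $y\in X$, we finish the step by taking such a path to $y$ and fixing the directions of the finitely many trails whose edges it uses. So suppose that $y\notin X$.

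We claim that if a trail $T\in\mathcal T\setminus\mathcal A$ has a vertex in $X$, then every vertex $v$ of $T$ is in $X$. Take a completion with a directed path $P$ from $x$ to $T$ avoiding $F$, and stop $P$ at its first vertex $u$ on $T$. Then $P$ uses no edge of $T$, so whichever direction we give $T$, we have a completion in which $P$ is directed. For one of the two directions, $T$ leads from $u$ to $v$. As $T$ avoids $F$, this shows that $v\in X$.

By the claim, each edge of $\delta(X)$ lies on a trail of $\mathcal A$, and so has the same direction in all completions. If it leaves $X$, then it belongs to $F$, since otherwise its head would be in $X$. Along a directed trail, between any two edges entering $X$ there is one leaving $X$. Hence at most $|F|+|\mathcal A|$ edges enter $X$. Thus $\delta(X)$ is a finite cut, and in any completion fewer than $k$ arcs leave $X$. This contradicts the hypothesis.
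\end{proof}

\section{An even subgraph}

We next select the edges that will be paired.

\begin{lemma}\label{even}
Let $G=(V,E)$ be an infinite $4k$-edge-connected locally-finite graph. There is a set $H\subseteq E$ such that, for every finite non-empty $X\subseteq V$, the number $|H\cap\delta(X)|$ is even and at least $2k$.
\end{lemma}

\begin{proof}
The condition for a given $X$ involves only the finitely many edges of $\delta(X)$. By compactness of $\{0,1\}^E$, it is therefore enough to find, for each finite non-empty $S\subseteq V$, a set $H$ satisfying the conditions for all non-empty $X\subseteq S$, that is, for the cuts of $G_S$.

By Theorem \ref{trees}, $G_S$ has edge-disjoint spanning trees $T_1,\ldots,T_{2k}$. Let $H$ be the symmetric difference of the edge sets of all the fundamental cycles of $T_1$ in $G_S$. Every cycle meets every cut in an even number of edges, so $H$ does too. Each edge of $G_S$ outside $T_1$ lies on exactly one fundamental cycle, so $H$ contains the edges of $T_2,\ldots,T_{2k}$. Thus $H$ has at least $2k-1$ edges in every cut of $G_S$, and by parity at least $2k$.
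\end{proof}

\section{The orientation result}\label{result}

It remains to combine the two lemmas.

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be $4k$-edge-connected, locally-finite, and $1$-ended, and take $H$ from Lemma \ref{even}. Every vertex $v$ is incident with an even number of edges of $H$, by the case $X=\{v\}$. Pair up these edges arbitrarily, and leave the other edges at $v$ unpaired. These pairings determine a partition of the edges of $G$ into trails.

Consider any consistent orientation and any finite cut. After deleting the end-vertices of the edges of the cut, we have finitely many components, each contained in one side, and only one of them is infinite. So the cut has a finite side $X$. At every vertex, equally many edges of $H$ enter and leave. Summing over the vertices of $X$, we see that half the edges of $H\cap\delta(X)$ enter $X$ and half leave it. This gives at least $k$ arcs in each direction. By Lemma \ref{directing}, $G$ has a $k$-arc-connected orientation.
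\end{proof}

\appendix
\section{The optimal bound}

The factor $2$ was lost only in choosing the pairings. A better choice gives the $1$-ended case of the theorem of \cite{AKP}. We obtain it by keeping track of the lifted pairs in Lov\'asz's proof of the finite orientation theorem \cite[\S6]{Lo}. To \emph{lift} edges $vu$ and $vw$ is to replace them by an edge $uw$, or just to delete them if $u=w$. We regard a single vertex as $2k$-edge-connected.

\begin{theorem}[Lov\'asz {\cite[\S6]{Lo}}]\label{lovasz}
The edges at a vertex $v$ of even degree in a finite $2k$-edge-connected graph with at least two vertices can be partitioned into pairs so that lifting all the pairs and deleting $v$ leaves a $2k$-edge-connected graph.
\end{theorem}

Given pairings at the vertices of a set $X$, a \emph{passage} through $X$ is a finite trail with at least two edges whose end-vertices are outside $X$, whose inner vertices are in $X$, and in which any two consecutive edges are paired at the vertex between them.

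\begin{lemma}\label{passages}
Let $s$ be a vertex of a finite $2k$-edge-connected graph $G=(V,E)$. There are pairings at the vertices other than $s$ that give $k$ edge-disjoint passages through each non-empty $X\subseteq V\setminus\{s\}$.
\end{lemma}

\begin{proof}
We use induction on $|E|$, the case $V=\{s\}$ being trivial. If some edge lies in no cut of size $2k$, delete it, apply induction, and leave it unpaired. Otherwise, take a minimal non-empty $Y\subseteq V\setminus\{s\}$ with $|\delta(Y)|=2k$. An edge with both end-vertices in $Y$ would lie in a cut $\delta(Z)$ of size $2k$ with $s\notin Z$, and then
\[
|\delta(Y\cap Z)|\leq|\delta(Y)|+|\delta(Z)|-|\delta(Y\cup Z)|\leq 2k
\]
would contradict minimality. So $Y$ spans no edge. As all degrees are at least $2k$, it consists of a single vertex $v$ of degree $2k$.

Apply Theorem \ref{lovasz} at $v$, and then induction. In $G$, use the $k$ lifted pairs at $v$. At each vertex $u\neq v,s$ use the pairing given by induction, with each new edge replaced by the edge $uv$ from which it arose. The pairs at $v$ are $k$ passages through $\{v\}$. For any other $X$, undoing the lifts turns the $k$ passages through $X\setminus\{v\}$ into edge-disjoint trails that follow the pairings, visit $X$, and start and end outside $X$. Each of them contains a passage through $X$.
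\end{proof}

\begin{theorem}[Assem, Koloschin, and Pitz \cite{AKP}]
Theorem \ref{main} holds with $2k$ in place of $4k$.
\end{theorem}

\begin{proof}
Each vertex has finitely many possible pairings, and the passages through a finite set $X$ depend only on the pairings at the vertices of $X$. Apply Lemma \ref{passages} to the graphs $G_S$, with $s$ the identified vertex. By compactness, $G$ has pairings that give $k$ edge-disjoint passages through every finite non-empty $X$. In a consistent orientation for the resulting trails, each such passage supplies one arc entering $X$ and one leaving it. Every finite cut has a finite side, as in Section \ref{result}, so Lemma \ref{directing} applies.
\end{proof}

\end{document}
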